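\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dg}{\dot{\gamma}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ehzcap}{c_{_{\rm EHZ}}}
\newcommand{\sys}{\rho_{\rm sys}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Non-smooth local maximizers of the systolic ratio\\ and the pentagon product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

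\maketitle

\begin{abstract}
Haim-Kislev and Ostrover disproved Viterbo's conjecture with a Lagrangian product of two regular pentagons. We show that this body does not maximize the systolic ratio, not even locally. Folding each of its ten facets increases the ratio to first order, so the optimal constant in Viterbo's inequality in $\R^4$ is strictly larger than $(3+\sqrt5)/5$.

The deformation comes from a Zoll-type property which we prove for every local maximizer, in every dimension and with no regularity assumption: on each face of the body, the systoles dominate the Liouville measure in the convex order. For smooth strictly convex bodies this is the classical Zoll property. The proof rests on a first variation formula for the Ekeland--Hofer--Zehnder capacity of a non-smooth convex body.
\end{abstract}

\section{Introduction and results}

We equip $\R^{2n}$ with its Euclidean product, its complex structure $J$, and the symplectic form $\omega(u,v)=\langle Ju,v\rangle$. Let $K\subset\R^{2n}$ be a convex body, and write $N_K(x)$ for its outer normal cone at $x\in\partial K$. A \emph{closed characteristic} on $\partial K$ is a non-constant Lipschitz loop $\gamma:S^1\to\partial K$ with $-J\dg(t)\in N_K(\gamma(t))$ for almost every $t$. The \emph{action} of a loop is
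\[
\A(\gamma)=\frac12\oint\omega(\gamma,\dg)\,dt .
\]
The Ekeland--Hofer--Zehnder (EHZ) capacity $\ehzcap(K)$ is the least action of a closed characteristic, and the closed characteristics that realize it are the \emph{systoles}. The \emph{systolic ratio} of $K$ is
\[
\sys(K)=\frac{\ehzcap(K)^n}{n!\,\Vol(K)} .
\]
It attains a maximum $M_n$ on the convex bodies of $\R^{2n}$ (see \cite{HK25}). Throughout, a \emph{local maximizer} is a local maximizer of $\sys$ among all convex bodies, with respect to the Hausdorff distance.

Viterbo \cite{Viterbo} conjectured that $M_n=1$, the value of the ball. Haim-Kislev and Ostrover \cite{HKO} showed that the Lagrangian product $P\times T\subset\R^4$ of a regular pentagon $P$ and its rotation $T$ by $90^\circ$ has
\[
\sys(P\times T)=\frac{3+\sqrt5}{5}>1 .
\]
To our knowledge no larger value has been published in dimension four, which makes $P\times T$ the natural body to test for maximality. The inequality $\sys\le1$ is still known to hold in several classes, for instance for Lagrangian products with a quadrilateral factor \cite{BMP} and for bodies in $\R^4$ with quaternion symmetry \cite{CT}.

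For smooth contact forms, the local theory is governed by the Zoll property, which here means that $\partial K$ is foliated by systoles. Critical points of the systolic ratio are Zoll \cite{APB}, and Zoll forms are local maximizers for $C^2$ perturbations \cite{ABHS,AB,ABE}. Smooth Zoll convex bodies have systolic ratio one, so this theory does not reach the global maximizers. Matijevi\'c \cite{Matijevic} and Haim-Kislev \cite{HK25} proposed extensions of the Zoll property to non-smooth bodies, and one motivation in \cite{HK25} is to recognize local maximizers. It is observed there that a local maximizer must be a \emph{cuts extremizer}, meaning that every hyperplane cut lowers its capacity. Numerical evidence is given there that $P\times T$ passes this test.

In this paper we derive a finer necessary condition for local maximality, and we show that $P\times T$ fails it.

\subsection{The pentagon product is not a local maximizer}

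Let $P$ have center $0$ and inradius $1$, and let $\nu_0,\dots,\nu_4$ be its outer unit normals. Let $\tilde\nu_k$ be the image of $\nu_k$ under the rotation that takes $P$ to $T$. Write $\varphi=(1+\sqrt5)/2$ and $s_+=\max\{s,0\}$. For $\eps\ge0$, let $X_\eps\subset\R^2_q\times\R^2_y$ be defined by the inequalities
\begin{equation}\label{XepsEq}
\begin{aligned}
\langle q,\nu_k\rangle+\eps\bigl(-\langle y,\tilde\nu_k\rangle-\varphi^{-2}\bigr)_+&\le1,\\
\langle y,\tilde\nu_k\rangle+\eps\bigl(-\langle q,\nu_k\rangle-\varphi^{-2}\bigr)_+&\le1,
\end{aligned}
\qquad k=0,\dots,4 .
\end{equation}
Then $X_0=P\times T$. Each facet of $X_0$ is the product of an edge and a pentagon, and $X_\eps$ is obtained by folding it inwards along a diagonal of that pentagon. For small $\eps>0$, $X_\eps$ is a convex polytope with twenty facets.

\begin{theorem}[Folding the pentagon product]\label{pentagonThm}
As $\eps\to0^+$,
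\[
\sys(X_\eps)=\frac{3+\sqrt5}{5}\Bigl(1+\frac{\sqrt5-2}{3}\,\eps+o(\eps)\Bigr).
\]
In particular, $P\times T$ is not a local maximizer of the systolic ratio.
\end{theorem}

\begin{corollary}\label{allDimCor}
For every $n\ge2$ one has $M_n>\bigl(\frac{3+\sqrt5}{5}\bigr)^{\lfloor n/2\rfloor}$.
\end{corollary}

\begin{proof}
Let $K$ and $L$ be convex bodies with equal capacities and with the origin in their interiors. By \cite{HKOp}, their symplectic $2$-product $\{(x,x'):\|x\|_K^2+\|x'\|_L^2\le1\}$ has systolic ratio $\sys(K)\sys(L)$. Apply this to $\lfloor n/2\rfloor$ copies of $X_\eps$, together with a disc when $n$ is odd.
\end{proof}

\subsection{A weak Zoll property}

From now on we assume that $0\in\operatorname{int}K$. We denote by $\|\cdot\|_K$ the gauge of $K$, by $h_K$ its support function, and by $K^\circ$ its polar body. Normal vectors are scaled to lie on $\partial K^\circ$, so the normal bundle of $K$ is the compact set
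\[
\mathcal N(K)=\{(x,\nu)\in\partial K\times\partial K^\circ:\ \langle x,\nu\rangle=1\}.
\]
The \emph{Liouville measure} $\sigma$ on $\mathcal N(K)$ is the push-forward of the normalized Lebesgue measure of $K$ under the almost everywhere defined map $z\mapsto(z/\|z\|_K,\nabla\|z\|_K)$. When $K$ is smooth, this is the normalized contact volume of $\partial K$.

At a singular point of $\partial K$ the velocity of a systole may be a mixture of several normals, and we need to keep track of this mixture.

\begin{definition}\label{weightedDef}
A \emph{weighted systole} consists of a Lipschitz loop $\gamma:S^1=\R/\Z\to\partial K$ and a measurable family of probability measures $\mu_t$ on $N_K(\gamma(t))\cap\partial K^\circ$, such that
\[
\dg(t)=2\,\ehzcap(K)\,J\!\int\nu\,d\mu_t(\nu)\qquad\text{for almost every }t .
\]
We denote it by its \emph{occupation measure} $\mu$, the probability measure on $\mathcal N(K)$ given by
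\[
\int f\,d\mu=\int_0^1\!\!\int f(\gamma(t),\nu)\,d\mu_t(\nu)\,dt .
\]
We call $\mu$ \emph{spanning} if the normals $\nu$ occurring in its support span $\R^{2n}$. A \emph{systolic measure} is an element of the weak-$*$ closed convex hull of the occupation measures.
\end{definition}

The loop $\gamma$ of a weighted systole is a closed characteristic of action $\ehzcap(K)$, hence a systole. Conversely, every systole can be reparametrized so that it is a weighted systole with Dirac measures $\mu_t$. By Lemma~\ref{compactLemma} below, the occupation measures form a compact set.

A \emph{test function} is a continuous function $f:\R^{2n}\times\partial K^\circ\to\R$ which is convex in its first variable.

\begin{definition}
We say that $K$ is \emph{weakly Zoll} if there is a systolic measure $m$ with
\[
\int f\,d\sigma\le\int f\,dm\qquad\text{for every test function }f .
\]
\end{definition}

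In words, the systoles use each normal direction exactly as often as the Liouville measure does, and on the corresponding face they are at least as spread out.

\begin{theorem}[Local maximizers are weakly Zoll]\label{weakZollThm}
Every local maximizer of the systolic ratio in $\R^{2n}$ is weakly Zoll, for any choice of the origin in its interior. In particular, this holds for the global maximizers.
\end{theorem}

The next statement makes the condition more concrete.

\begin{proposition}\label{consequencesProp}
Let $K\subset\R^{2n}$ be a convex body.
\begin{enumerate}
\item If $K$ is weakly Zoll, then every extreme point of $K$ lies on a systole.
\item If $K$ is smooth and strictly convex, then $K$ is weakly Zoll if and only if it is Zoll.
\item Suppose that $K$ is a weakly Zoll polytope, with systolic measure $m$. Then $m$ is carried by the sets $F\times\{\nu_F\}$, where $F$ is a facet with normal $\nu_F$. It gives each of these sets the same mass as $\sigma$ does. Moreover, for every convex function $g$, the $m$-average of $g$ over $F\times\{\nu_F\}$ is at least the Lebesgue average of $g$ over $F$.
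\end{enumerate}
\end{proposition}

Both theorems follow from a first variation formula. Given a test function $f$, we bend $K$ into
\[
K^f_\eps=\{x\in\R^{2n}:\ \langle x,\nu\rangle+\eps f(x,\nu)\le1\ \text{ for all }\nu\in\partial K^\circ\},
\]
which is a convex body for small $\eps\ge0$.

\begin{theorem}[First variation]\label{variationThm}
Let $K\subset\R^{2n}$ be a convex body and let $f$ be a test function. The following hold as $\eps\to0^+$.
\begin{enumerate}
\item[(a)] $\displaystyle \Vol(K^f_\eps)=\Vol(K)\Bigl(1-2n\eps\int f\,d\sigma+o(\eps)\Bigr)$.
\item[(b)] $\displaystyle \ehzcap(K^f_\eps)\ge\ehzcap(K)\Bigl(1-2\eps\max_\mu\int f\,d\mu+o(\eps)\Bigr)$, where the maximum is over all weighted systoles of $K$.
\item[(c)] $\displaystyle \ehzcap(K^f_\eps)\le\ehzcap(K)\Bigl(1-2\eps\int f\,d\mu+o(\eps)\Bigr)$ for every spanning weighted systole $\mu$.
\end{enumerate}
In particular, if the maximum in {\rm(b)} is attained at a spanning weighted systole, then
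\begin{equation}\label{derivativeEq}
\frac{d}{d\eps}\Big|_{\eps=0^+}\log\sys(K^f_\eps)=2n\Bigl(\int f\,d\sigma-\max_\mu\int f\,d\mu\Bigr).
\end{equation}
\end{theorem}

Thus, for a body whose weighted systoles are all spanning, the weak Zoll property is exactly the statement that no bending increases the systolic ratio to first order.

\subsection{Examples}

\begin{example}[The cube]
The cube $[-1,1]^4$ is the symplectic product of two squares. Its Liouville measure is an average of the systoles that run around one square and are constant in the other, so it is weakly Zoll. It is not a local maximizer, since it is not a cuts extremizer (cf. \cite{HK25}). Hence the weak Zoll property is not sufficient for local maximality. These systoles can be translated inside $\partial K$, and they are not spanning.
\end{example}

\begin{example}[The pentagon product]
In Section~\ref{pentagonSection} we test $P\times T$ against the function that defines the folding \eqref{XepsEq}. Its Liouville average is $\frac13\varphi^{-3}$, while its largest average along a weighted systole is $\frac14\varphi^{-3}$. So $P\times T$ is not weakly Zoll. On the other hand, we confirm the numerical observation of \cite{HK25} mentioned above.

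\begin{proposition}\label{cutsProp}
Every convex body strictly contained in $P\times T$ has smaller EHZ capacity. In particular, $P\times T$ is a cuts extremizer.
\end{proposition}

Therefore a cuts extremizer need not be a local maximizer, even when it violates Viterbo's inequality.
\end{example}

\subsection{Further discussion}

Theorem~\ref{weakZollThm} is a non-smooth counterpart of the result of \'Alvarez Paiva and Balacheff \cite{APB}. It is also in the spirit of Voronoi's eutaxy condition for lattices, and of its extension to families of length functions by Bavard \cite{Bavard}. The new feature is that a flat face can be bent in only one direction without losing convexity. This is why an equality of measures is replaced by domination in the convex order of Choquet theory \cite{Phelps}.

Our results do not determine $M_2$. We do not identify a maximizer, we give no sufficient condition for local maximality, and Theorem~\ref{pentagonThm} gives the derivative of the systolic ratio rather than a numerical bound at a given $\eps$. Part 3 of Proposition~\ref{consequencesProp} is a strong constraint on a polytope, and we do not know whether any polytope with $\sys>1$ satisfies it.

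\medskip

\noindent{\bf Structure of the paper:}
In Section~\ref{variationSection} we prove Theorem~\ref{variationThm}. In Section~\ref{weakZollSection} we deduce Theorem~\ref{weakZollThm} and prove Proposition~\ref{consequencesProp}. In Section~\ref{pentagonSection} we describe the systoles of the pentagon product, and prove Theorem~\ref{pentagonThm} and Proposition~\ref{cutsProp}.

\section{The first variation of the systolic ratio}\label{variationSection}

The only symplectic input is Clarke's dual action principle \cite{Clarke} (see \cite{AAO,HK19} for non-smooth bodies). For every convex body $L\subset\R^{2n}$,
\begin{equation}\label{clarkeEq}
\ehzcap(L)=\min_\eta\ \frac{\bigl(\oint h_L(-J\dot\eta)\,dt\bigr)^2}{4\,\A(\eta)},
\end{equation}
where $\eta$ runs over the Lipschitz loops of positive action. Systoles are minimizers, and every minimizer becomes a systole after a dilation, a translation and a reparametrization. It follows from \eqref{clarkeEq} that $\ehzcap$ is monotone and $2$-homogeneous, and hence continuous for the Hausdorff distance.

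In this section $K$ is fixed, and we write $c=\ehzcap(K)$.

\begin{lemma}\label{compactLemma}
Let $\gamma_j:S^1\to\R^{2n}$ be Lipschitz loops, and let $\mu^j_t$ be measurable families of probability measures on $\partial K^\circ$. Assume that, as $j\to\infty$,
\begin{enumerate}
\item $\|\gamma_j(t)\|_K\le1+o(1)$ uniformly in $t$;
\item $\dg_j(t)=2cJ\int\nu\,d\mu^j_t+o(1)$ uniformly in almost every $t$;
\item $\int_0^1\!\int\langle\gamma_j(t),\nu\rangle\,d\mu_t^j\,dt\ge1-o(1)$.
\end{enumerate}
Then there are a subsequence and a weighted systole $\mu$ such that, for every continuous function $f$ on $\R^{2n}\times\partial K^\circ$,
\[
\int_0^1\!\!\int f(\gamma_j(t),\nu)\,d\mu_t^j\,dt\longrightarrow\int f\,d\mu .
\]
Moreover, along this subsequence $\gamma_j$ converges uniformly to the loop of $\mu$.
\end{lemma}

\begin{proof}
The loops are uniformly bounded and uniformly Lipschitz. After passing to a subsequence, $\gamma_j$ converges uniformly to a loop $\gamma$ in $K$, and the measures $dt\otimes\mu^j_t$ on $S^1\times\partial K^\circ$ converge weakly. The limit measure projects to $dt$, so it has the form $dt\otimes\mu_t$. Integrating the second assumption over intervals gives $\dg=2cJ\int\nu\,d\mu_t$.

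Since $\gamma(t)\in K$, we have $\langle\gamma(t),\nu\rangle\le1$ for all $\nu\in\partial K^\circ$. By the third assumption, equality holds $dt\otimes\mu_t$-almost everywhere. So $\gamma$ lies on $\partial K$, and $\mu_t$ is carried by $N_K(\gamma(t))$ for almost every $t$. The convergence of the integrals follows from the uniform convergence of $\gamma_j$.
\end{proof}

Fix a test function $f$, and write $K_\eps=K^f_\eps$. Then $K_\eps=\{G_\eps\le1\}$, where
\[
G_\eps(x)=\max_{\nu\in\partial K^\circ}\bigl(\langle x,\nu\rangle+\eps f(x,\nu)\bigr).
\]
The function $G_\eps$ is convex, and $|G_\eps-\|\cdot\|_K|=O(\eps)$ on $2K$. Hence, for some constant $C$ and all small $\eps$,
\begin{equation}\label{sandwichEq}
(1-C\eps)K\subset K_\eps\subset(1+C\eps)K .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{variationThm}(a)]
This is a variant of Aleksandrov's variational lemma (see \cite{Schneider}). Let $x\in\partial K$ have a unique normal $\nu(x)$, and let $r=r_\eps(x)>0$ satisfy $rx\in\partial K_\eps$. Let $\nu_\eps$ attain the maximum in $G_\eps(rx)=1$. Then
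\[
r+\eps f(rx,\nu(x))\le1=r\langle x,\nu_\eps\rangle+\eps f(rx,\nu_\eps)\le r+\eps f(rx,\nu_\eps).
\]
As $r\to1$, we get $\langle x,\nu_\eps\rangle\to1$, and so $\nu_\eps\to\nu(x)$. Therefore $(1-r_\eps(x))/\eps\to f(x,\nu(x))$, and these quotients are uniformly bounded by \eqref{sandwichEq}. Since $\Vol(K_\eps)=\Vol(K)\int r_\eps^{2n}\,d\sigma$, the claim follows from dominated convergence.
\end{proof}

For parts (b) and (c) we may assume that $f$ is smooth in $x$, with all its $x$-derivatives jointly continuous. Indeed, fix $\delta>0$. Convolving $f$ in $x$ with a non-negative mollifier of small support gives such a test function $\tilde f$, with $|\tilde f-f|\le\delta$ on $2K\times\partial K^\circ$. For small $\eps$ we then have
\[
K^{\tilde f+\delta}_\eps\subset K^f_\eps\subset K^{\tilde f-\delta}_\eps ,
\]
and it remains to let $\delta\to0$. Below, $\nabla f$ denotes the gradient in $x$.

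\begin{proof}[Proof of Theorem~\ref{variationThm}(b)]
We replace the maximum in $G_\eps$ by a smooth maximum. The resulting Gibbs measures will converge to the weights $\mu_t$.

\medskip
\noindent\textbf{Step 1: Smoothing.}
Fix a probability measure $\lambda$ of full support on $\partial K^\circ$. For $\tau>0$ set
\[
G_{\eps,\tau}(x)=\tau\log\int e^{(\langle x,\nu\rangle+\eps f(x,\nu))/\tau}\,d\lambda(\nu),
\qquad K_{\eps,\tau}=\{G_{\eps,\tau}\le1\}.
\]
The function $G_{\eps,\tau}$ is convex in $x$ and smooth in $(x,\eps)$. It converges to $G_\eps$ as $\tau\to0$, uniformly for $x$ in a compact set and $\eps\in[0,1]$. Hence, for small $\eps$, $K_{\eps,\tau}\to K_\eps$ as $\tau\to0$. Likewise $K_{\eps,\tau}\to K$ as $(\eps,\tau)\to0$.

Let $\lambda_x$ be the probability measure with density
\[
\frac{d\lambda_x}{d\lambda}(\nu)=e^{(\langle x,\nu\rangle+\eps f(x,\nu)-G_{\eps,\tau}(x))/\tau}.
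\]
Then
\begin{equation}\label{gibbsDerivEq}
\nabla G_{\eps,\tau}(x)=\int(\nu+\eps\nabla f)\,d\lambda_x,
\qquad
\partial_\eps G_{\eps,\tau}(x)=\int f\,d\lambda_x .
\end{equation}
The relative entropy $\int\log\frac{d\lambda_x}{d\lambda}\,d\lambda_x$ is non-negative, which means that
\begin{equation}\label{gibbsEq}
\int\bigl(\langle x,\nu\rangle+\eps f(x,\nu)\bigr)\,d\lambda_x\ge G_{\eps,\tau}(x).
\end{equation}
The Hessian of $G_{\eps,\tau}$ is at least $\tau^{-1}$ times the covariance of $\nu+\eps\nabla f$ under $\lambda_x$. For small $\eps$ and $x\in2K$ these vectors do not lie in an affine hyperplane, because $\partial K^\circ$ does not. So for small $\eps$ and $\tau$, the boundary of $K_{\eps,\tau}$ is smooth, has positive curvature, and depends smoothly on $\eps$.

\medskip
\noindent\textbf{Step 2: The derivative of the capacity.}
Fix $\tau$ and write $c_\tau(\eps)=\ehzcap(K_{\eps,\tau})$. This is a Lipschitz function of $\eps$, by monotonicity and homogeneity. Let $\eps>0$ be a point where it is differentiable, and let $\gamma$ be a systole of $K_{\eps,\tau}$. Parametrize it by $\dg=J\nabla G_{\eps,\tau}(\gamma)$, and let $S$ be its period. For $\eps'$ near $\eps$ put
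\[
\ell(\eps')=\int_0^S h_{K_{\eps',\tau}}(-J\dg)\,dt .
\]
Then $\ell(\eps)=2\A(\gamma)$. By \eqref{clarkeEq} we have $c_\tau(\eps')\le\ell(\eps')^2/4\A(\gamma)$, with equality at $\eps'=\eps$.

For fixed $t$, let $x(\eps')\in\partial K_{\eps',\tau}$ be the point with outer normal $-J\dg(t)$. It is smooth in $\eps'$ because the curvature is positive, and $x(\eps)=\gamma(t)$. Differentiating $G_{\eps',\tau}(x(\eps'))=1$ shows that the integrand $\langle x(\eps'),-J\dg(t)\rangle$ of $\ell$ has derivative $-\partial_\eps G_{\eps,\tau}(\gamma(t))$ at $\eps'=\eps$. So $\ell$ is differentiable, and
\begin{equation}\label{cprimeEq}
c_\tau'(\eps)=\ell'(\eps)=-\int_0^S\!\!\int f(\gamma(t),\nu)\,d\lambda_{\gamma(t)}\,dt .
\end{equation}

\medskip
\noindent\textbf{Step 3: Passing to the limit.}
Put $M=\max_\mu\int f\,d\mu$ and fix $\delta>0$. We claim that the double integral in \eqref{cprimeEq} is at most $2c(M+\delta)$ whenever $\eps$ and $\tau$ are small enough.

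Suppose not. Take offending systoles $\gamma_j$, with periods $S_j$ and with $(\eps_j,\tau_j)\to0$. Uniformly in $t$ we have $\|\gamma_j(t)\|_K\to1$. Together with \eqref{gibbsEq}, this gives
\[
\int\langle\gamma_j(t),\nu\rangle\,d\lambda_{\gamma_j(t)}\longrightarrow1
\]
uniformly in $t$. By \eqref{gibbsDerivEq},
\[
c_{\tau_j}(\eps_j)=\frac12\int_0^{S_j}\langle\gamma_j,\nabla G_{\eps_j,\tau_j}(\gamma_j)\rangle\,dt=\frac{S_j}{2}\,(1+o(1)),
\]
and hence $S_j\to2c$. It follows that the loops $t\mapsto\gamma_j(S_jt)$ and the measures $\lambda_{\gamma_j(S_jt)}$ satisfy the assumptions of Lemma~\ref{compactLemma}. Along a subsequence, the double integrals therefore converge to $2c\int f\,d\mu\le2cM$ for some weighted systole $\mu$. This contradiction proves the claim.

Integrating \eqref{cprimeEq} gives $c_\tau(\eps)\ge c_\tau(0)-2c(M+\delta)\eps$ for all small $\eps$ and $\tau$. Letting $\tau\to0$, we obtain $\ehzcap(K_\eps)\ge c\,(1-2(M+\delta)\eps)$ for all small $\eps$. Since $\delta$ is arbitrary, this is (b).
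\end{proof}

\begin{proof}[Proof of Theorem~\ref{variationThm}(c)]
Let $\mu$ be a spanning weighted systole with loop $\gamma$. For $(x,\nu)\in\mathcal N(K)$ put $\xi=\nu+\eps\nabla f(x,\nu)$. If $z\in K_\eps$, then by convexity
\[
1\ge\langle z,\nu\rangle+\eps f(z,\nu)\ge\langle z,\nu\rangle+\eps f(x,\nu)+\eps\langle\nabla f(x,\nu),z-x\rangle .
\]
Since $\langle x,\nu\rangle=1$, this means that
\begin{equation}\label{tiltEq}
h_{K_\eps}(\xi)\le\langle x,\xi\rangle-\eps f(x,\nu).
\end{equation}
The loop $\gamma$ is closed, so $\int\nu\,d\mu=0$. The matrix $\int\nu\otimes\nu\,d\mu$ is invertible because $\mu$ is spanning. Hence for small $\eps$ there is a vector $w=O(\eps)$ with
\[
\int(1+\langle w,\nu\rangle)\,\xi\,d\mu=0 .
\]
We may therefore define a closed loop $\eta$ by
\[
\dot\eta(t)=2cJ\int(1+\langle w,\nu\rangle)\,\xi\,d\mu_t(\nu),
\]
where $\xi$ is evaluated at $x=\gamma(t)$. We have $\dot\eta-\dg=O(\eps)$ uniformly. Set $D=\oint\omega(\gamma,\dot\eta-\dg)\,dt=O(\eps)$. Then $\A(\eta)=c+D+O(\eps^2)$.

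The factors $1+\langle w,\nu\rangle$ are positive, so \eqref{tiltEq} and the sublinearity of $h_{K_\eps}$ give
\begin{align*}
\oint h_{K_\eps}(-J\dot\eta)\,dt&\le\oint\omega(\gamma,\dot\eta)\,dt-2c\eps\int f\,d\mu+O(\eps^2)\\
&=2c+D-2c\eps\int f\,d\mu+O(\eps^2).
\end{align*}
When we insert $\eta$ into \eqref{clarkeEq}, the terms involving $D$ cancel to first order. We get $\ehzcap(K_\eps)\le c\,(1-2\eps\int f\,d\mu)+O(\eps^2)$, which is (c).
\end{proof}

Formula \eqref{derivativeEq} follows by combining the three parts.

\section{Local maximizers and the weak Zoll property}\label{weakZollSection}

\begin{proof}[Proof of Theorem~\ref{weakZollThm}]
Let $K$ be a local maximizer and let $f$ be a test function. By parts (a) and (b) of Theorem~\ref{variationThm},
\[
\sys(K^f_\eps)\ge\sys(K)\Bigl(1+2n\eps\Bigl(\int f\,d\sigma-\max_\mu\int f\,d\mu\Bigr)+o(\eps)\Bigr).
\]
Since $K^f_\eps\to K$, local maximality forces $\int f\,d\sigma\le\max_\mu\int f\,d\mu$.

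The set $\mathcal M$ of systolic measures is convex and weak-$*$ compact, and the test functions form a convex set. The function $(m,f)\mapsto\int f\,dm-\int f\,d\sigma$ is affine and continuous in each variable. By the minimax theorem \cite{Sion},
\[
\max_{m\in\mathcal M}\ \inf_f\Bigl(\int f\,dm-\int f\,d\sigma\Bigr)
=\inf_f\ \max_{m\in\mathcal M}\Bigl(\int f\,dm-\int f\,d\sigma\Bigr)\ge0 .
\]
A measure $m$ attaining the maximum on the left shows that $K$ is weakly Zoll.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{consequencesProp}]
1. Let $Z$ be the union of all systoles. It is compact by Lemma~\ref{compactLemma}. Suppose that $\operatorname{conv}Z\ne K$. Then there is an affine function $l$ which is non-positive on $Z$ and positive on an open subset of $\partial K$. The test function $f(x,\nu)=l(x)_+$ has $\int f\,d\sigma>0$, while $\int f\,dm=0$ for every systolic measure $m$. This is impossible, so $K=\operatorname{conv}Z$ and $Z$ contains all the extreme points.

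2. Every boundary point of a strictly convex body is extreme. So by part 1, a smooth and strictly convex weakly Zoll body is foliated by systoles. Conversely, suppose that $K$ is smooth and Zoll. The measure $\sigma$ is invariant under the Reeb flow, so it is the $\sigma$-average of the occupation measures of the orbits. Thus we may take $m=\sigma$.

3. For every continuous $\chi:\partial K^\circ\to\R$, both $\chi(\nu)$ and $-\chi(\nu)$ are test functions. Hence $m$ and $\sigma$ have the same projection to $\partial K^\circ$, which gives the first two claims. For the last one, use the test function $\chi(\nu)g(x)$, where $\chi\ge0$ equals $1$ at $\nu_F$ and vanishes at the other facet normals.
\end{proof}

\section{Systoles of the pentagon product}\label{pentagonSection}

We first choose coordinates in which the two factors look the same. Identify $\R^2$ with $\C$, and write the points of $\R^2_q\times\R^2_y$ as $(q,y)=(q,rp)$, where $r=\pm i$ is the rotation taking $P$ to $T$. In the coordinates $(q,p)$ our body is
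\[
K=P\times P,\qquad\text{and}\qquad J(q,p)=(ip,iq),
\]
up to a sign of $J$ that does not affect capacities. The simultaneous rotation of $q$ and $p$ by $72^\circ$, and the swap $(q,p)\mapsto(p,q)$, are symplectic symmetries of $K$.

Indices are taken modulo $5$. Let $\zeta=e^{2\pi i/5}$. The vertices, normals and edge directions of $P$ are
\[
v_k=\tfrac{2}{\varphi}\,\zeta^k,\qquad \nu_k=-\zeta^k,\qquad u_k=i\nu_k ,
\]
and $e_k=[v_{k+2},v_{k+3}]$ is the edge opposite to $v_k$, with outer normal $\nu_k$. We have
\begin{equation}\label{tableEq}
\langle v_k,\nu_k\rangle=-\tfrac2\varphi,\qquad
\langle v_{k\pm1},\nu_k\rangle=-\varphi^{-2},\qquad
\langle v_{k\pm2},\nu_k\rangle=1 .
\end{equation}
Let $a=2\tan36^\circ$ be the length of an edge and $d=\varphi a$ the length of a diagonal. Then
\begin{equation}\label{relationsEq}
\begin{gathered}
v_{k+3}-v_{k+2}=a\,u_k,\qquad v_{k-1}-v_{k+1}=d\,u_k,\\
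u_{k+2}+u_{k-2}=-\varphi\,u_k,\qquad u_{k+1}+u_{k-1}=\varphi^{-1}u_k .
\end{gathered}
\end{equation}
Finally, set
\[
c_0=2a+d=\sqrt5\,d,\qquad
g_k(z)=\bigl(-\langle z,\nu_k\rangle-\varphi^{-2}\bigr)_+,\qquad
\kappa=g_k(v_k)=\sqrt5\,\varphi^{-2}.
\]
On $P$, the convex function $g_k$ vanishes outside the triangle $v_{k-1}v_kv_{k+1}$, and $\kappa$ is the height of this triangle.

\subsection{The test function}

The facets of $K$ are $P\times e_k$ and $e_k\times P$, with normals $(0,\nu_k)$ and $(\nu_k,0)$. To each facet $F$ we attach a convex function $f_F$, namely
\[
f_{P\times e_k}(q,p)=g_k(q),\qquad f_{e_k\times P}(q,p)=g_k(p).
\]
The polytope $K$ is simple, so the proper faces of $K^\circ$ are simplices. Thus every $\nu\in\partial K^\circ$ has barycentric coordinates, $\nu=\sum_Fb_F(\nu)\nu_F$, and they depend continuously on $\nu$. Define the test function
\[
f(x,\nu)=\sum_Fb_F(\nu)\,f_F(x).
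\]
The inequality indexed by $\nu$ in the definition of $K^f_\eps$ is a convex combination of those indexed by the facet normals. Therefore $K^f_\eps=X_\eps$.

The measure $\sigma$ is uniform on each facet and gives all the facets equal mass. The pentagon has area $5a/2$, and $\int_Pg_k=d\kappa^2/6$. Hence
\begin{equation}\label{sigmaEq}
\int f\,d\sigma=\frac{d\kappa^2}{15a}=\frac{1}{3\varphi^3}.
\end{equation}

Let $\mu$ be a weighted systole with loop $\gamma=(q,p)$, and rescale time so that its period is $2c$, where $c=\ehzcap(K)$. Integrating the barycentric coordinates against $\mu_t$ gives measurable functions $\alpha_k,\beta_k\ge0$, with $\sum_k(\alpha_k+\beta_k)=1$, such that for almost every $t$
\begin{equation}\label{weightsEq}
\begin{aligned}
\dot q&=\sum_k\alpha_ku_k, &\qquad \alpha_k(t)>0&\ \Longrightarrow\ p(t)\in e_k,\\
\dot p&=\sum_k\beta_ku_k, &\qquad \beta_k(t)>0&\ \Longrightarrow\ q(t)\in e_k .
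\end{aligned}
\end{equation}
In these terms,
\begin{equation}\label{muEq}
\int f\,d\mu=\frac1{2c}\sum_k\oint\bigl(\alpha_k\,g_k(q)+\beta_k\,g_k(p)\bigr)\,dt .
\end{equation}
Conversely, every loop in $K$ satisfying \eqref{weightsEq} is a closed characteristic. Write $\bar\alpha_k=\oint\alpha_k\,dt$ and $\bar\beta_k=\oint\beta_k\,dt$. Integration by parts gives $\A(\gamma)=\oint\langle iq,\dot p\rangle\,dt=\oint\langle ip,\dot q\rangle\,dt$. Since $\langle iz,u_k\rangle=\langle z,\nu_k\rangle$, it follows from \eqref{weightsEq} that
\begin{equation}\label{actionEq}
\A(\gamma)=\sum_k\bar\beta_k=\sum_k\bar\alpha_k .
\end{equation}

\subsection{A family of systoles}

For $s\in[0,1]$ let $p_s=(1-s)v_2+sv_3\in e_0$. Let $\gamma_s$ be the polygon that starts at $(v_1,p_s)$ and makes the following seven moves in order. Up to the order of its edges, this family appears in the appendix of \cite{HK25}.
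\[
\begin{array}{c|c|c|c}
\text{moving point}&\text{direction}&\text{duration}&\text{position of the other point}\\ \hline
q&u_0&d&p=p_s\in e_0\\
p&u_2&sa&q=v_4\in e_2\\
p&u_1&(1-s)d+sa&q=v_4\in e_1\\
q&u_2&a&p=v_0\in e_2\\
q&u_3&a&p=v_0\in e_3\\
p&u_4&(1-s)a+sd&q=v_1\in e_4\\
p&u_3&(1-s)a&q=v_1\in e_3
\end{array}
\]
By \eqref{relationsEq}, the point $q$ runs through $v_1,v_4,v_0,v_1$. The point $p$ runs through
\[
p_s,\qquad v_2+\tfrac{sa}{\varphi}\,u_1\in[v_2,v_0],\qquad v_0,\qquad v_3-\tfrac{(1-s)a}{\varphi}\,u_4\in[v_0,v_3],\qquad p_s .
\]
So $\gamma_s$ is a closed loop in $K$ that satisfies \eqref{weightsEq}. By \eqref{actionEq} its action is $c_0$, and therefore $c\le c_0$. The facet normals that it uses span $\R^4$.

The function $g_k$ is constant in the direction $u_k$. By \eqref{tableEq}, $g_2(p_s)=(1-s)\kappa$ and $g_3(p_s)=s\kappa$. Hence the second and the last move together contribute
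\begin{equation}\label{contributionEq}
2a\kappa\,s(1-s)
\end{equation}
to the sum in \eqref{muEq}.

\subsection{A bound for all systoles}

We now show that no weighted systole does better than $\gamma_{1/2}$. The idea is to write $q$ and $p$ as averages of loops that use only three directions, and to cover each such loop by a rhombus inside $P$. Covering closed curves by translates is a standard tool for billiard problems (see \cite{BB,BMP}).

Let $R_j$ be the rhombus
\[
R_j=v_{j-1}+[0,a]\,u_{j+2}+[0,a]\,u_{j+3}.
\]
Its vertices are $v_{j-1},v_j,v_{j+1}$ and $z_j=v_{j-1}+v_{j+1}-v_j$. By \eqref{tableEq}, the number $\langle z_j,\nu_k\rangle$ equals $2\varphi^{-3}$, $\varphi^{-4}$, $-\varphi^{-2}$ for $k=j$, $j\pm1$, $j\pm2$ respectively. So $z_j$ lies in the interior of $P$, and every $g_k$ vanishes at $z_j$. Checking the four vertices gives
\begin{gather}
R_j\subset P,\qquad R_j\cap e_j=\emptyset,\qquad R_j\cap e_{j\pm1}=\{v_{j\mp1}\},\label{rhombusEq}\\
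g_{j\pm2}=0\quad\text{and}\quad g_{j\pm1}\le\kappa\qquad\text{on }R_j.\label{rhombusCapEq}
\end{gather}

\begin{lemma}\label{pentagonLemma}
One has $\ehzcap(K)=c_0$ and
\[
\max_\mu\int f\,d\mu=\frac1{4\varphi^3}.
\]
The maximum is attained at a spanning weighted systole.
\end{lemma}

The value of the capacity is due to \cite{HKO}, and the argument below recovers it.

\begin{proof}
Let $\gamma=(q,p)$ be the loop of a weighted systole $\mu$, with weights as in \eqref{weightsEq}.

\medskip
\noindent\textbf{Step 1: Decomposition into three-direction loops.}
Let $B^j\in\R^5$ be the vector with entries $B^j_j=d$, $B^j_{j\pm2}=a$ and $B^j_{j\pm1}=0$. Then $\sum_kB^j_ku_k=0$ and $\sum_kB^j_k=c_0$. The minimal positively dependent subsets of $\{u_0,\dots,u_4\}$ are the five triples $\{u_j,u_{j+2},u_{j+3}\}$. Since $\sum_k\bar\alpha_ku_k=\sum_k\bar\beta_ku_k=0$, we can write
\[
\bar\alpha=\sum_j\theta_jB^j,\qquad\bar\beta=\sum_j\theta'_jB^j,\qquad\theta_j,\theta'_j\ge0 .
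\]
By \eqref{actionEq}, $\sum_j\theta_j=\sum_j\theta'_j=c/c_0$.

For each $j$ with $\theta_j>0$, put $\alpha^j_k=B^j_k\,\alpha_k/\bar\alpha_k$, with $\alpha^j_k=0$ when $B^j_k=0$. Define a closed loop $q^j$, up to translation, by $\dot q^j=\sum_k\alpha^j_ku_k$. Then $\dot q=\sum_j\theta_j\dot q^j$. By \eqref{relationsEq},
\begin{equation}\label{rhombusCoordEq}
\dot q^j=\bigl(\alpha^j_{j+2}-\varphi^{-1}\alpha^j_j\bigr)\,u_{j+2}+\bigl(\alpha^j_{j+3}-\varphi^{-1}\alpha^j_j\bigr)\,u_{j+3}.
\end{equation}
Both coordinates of $q^j$ in the basis $u_{j+2},u_{j+3}$ have total positive variation at most $a$. We may therefore translate $q^j$ so that it lies in $R_j$. In the same way we define loops $p^j$ in $R_j$, for each $j$ with $\theta'_j>0$.

\medskip
\noindent\textbf{Step 2: The decomposition holds without a translation.}
We have $q=\sum_j\theta_jq^j+z$ for a constant vector $z$. If $\bar\beta_k>0$, then $q$ meets $e_k$, and so
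\[
1\le\frac{c}{c_0}+\langle z,\nu_k\rangle .
\]
Multiply by $\bar\beta_k$ and sum over $k$. Since $\sum_k\bar\beta_k\nu_k=0$, we get $c\ge c_0$. Hence $c=c_0$, and $\theta$ and $\theta'$ are probability vectors.

The same inequalities now say that $\langle z,\nu_k\rangle\ge0$ whenever $\bar\beta_k>0$. These normals positively span the plane, so $z=0$. The same argument applies to $p$, and we conclude that
\begin{equation}\label{decompEq}
q=\sum_j\theta_jq^j,\qquad p=\sum_j\theta'_jp^j .
\end{equation}
These are convex combinations of loops in $P$. Thus, whenever $q(t)$ lies on an edge of $P$, all the points $q^j(t)$ lie on that edge. The same holds for $p$.

\medskip
\noindent\textbf{Step 3: The possible weights.}
Suppose that $\theta_j>0$. By \eqref{rhombusEq}, $q^j$ never meets $e_j$. So $q$ never meets $e_j$, and $\bar\beta_j=0$. This means that $\theta'$ is supported in $\{j-1,j+1\}$.

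Two distinct vertices of a $5$-cycle have at most one common neighbour. Hence at least one of $\theta$ and $\theta'$ is supported at a single index. After applying a symmetry of $K$, which preserves $f$, we may assume that
\[
\bar\alpha=B^0,\qquad\bar\beta=(1-s)B^1+sB^4,\qquad s\in[0,1].
\]
In particular,
\begin{equation}\label{totalsEq}
\bar\alpha_1=\bar\alpha_4=0,\qquad\bar\beta_0=0,\qquad\bar\beta_2=sa,\qquad\bar\beta_3=(1-s)a .
\end{equation}

\medskip
\noindent\textbf{Step 4: The direction $u_j$ is used only on the diagonal.}
Let $\theta_j>0$. By Step 3, $\bar\beta$ is a convex combination of $B^{j-1}$ and $B^{j+1}$, so $\bar\beta_{j-1}$ and $\bar\beta_{j+1}$ are both positive. Hence $q^j$ meets both $e_{j-1}$ and $e_{j+1}$. By \eqref{rhombusEq}, it passes through the opposite vertices $v_{j-1}$ and $v_{j+1}$ of $R_j$.

On an arc of $q^j$ from $v_{j-1}$ to $v_{j+1}$, both coordinates in \eqref{rhombusCoordEq} increase by $a$. Since $\oint\alpha^j_{j+2}\,dt=\oint\alpha^j_{j+3}\,dt=a$, this arc carries all of $\alpha^j_{j+2}$ and $\alpha^j_{j+3}$, and none of $\alpha^j_j$. On the complementary arc, $q^j$ therefore moves along the diagonal $[v_{j+1},v_{j-1}]$, where $g_j$ vanishes. As $\alpha^j_j$ is a positive multiple of $\alpha_j$, we get
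\begin{equation}\label{diagonalEq}
\oint\alpha_j\,g_j(q^j)\,dt=0 .
\end{equation}
By symmetry, $\oint\beta_j\,g_j(p^j)\,dt=0$ whenever $\theta'_j>0$.

\medskip
\noindent\textbf{Step 5: The estimate.}
We use the convexity of $g_k$ together with \eqref{decompEq}, and then \eqref{rhombusCapEq}, \eqref{diagonalEq} and \eqref{totalsEq}. This gives
\begin{align*}
\sum_k\oint\alpha_k\,g_k(q)\,dt&\le\kappa\sum_j\theta_j\,(\bar\alpha_{j-1}+\bar\alpha_{j+1})=0,\\
\sum_k\oint\beta_k\,g_k(p)\,dt&\le\kappa\sum_j\theta'_j\,(\bar\beta_{j-1}+\bar\beta_{j+1})\\
&=\kappa\bigl((1-s)\bar\beta_2+s\bar\beta_3\bigr)=2a\kappa\,s(1-s).
\end{align*}
By \eqref{muEq},
\[
\int f\,d\mu\le\frac{a\kappa/2}{2c_0}=\frac{a\sqrt5\,\varphi^{-2}}{4\sqrt5\,\varphi a}=\frac1{4\varphi^3}.
\]
Since $c=c_0$, each $\gamma_s$ is a spanning weighted systole, whose weights are the Dirac measures at the facet normals it uses. By \eqref{contributionEq}, the bound is attained at $\gamma_{1/2}$.
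\end{proof}

\begin{proof}[Proof of Theorem~\ref{pentagonThm}]
We have $\Vol(K)=25a^2/4$ and $c_0^2=5\varphi^2a^2$, so
\[
\sys(K)=\frac{2\varphi^2}{5}=\frac{3+\sqrt5}{5}.
\]
Apply \eqref{derivativeEq} with $n=2$ to $X_\eps=K^f_\eps$. By \eqref{sigmaEq} and Lemma~\ref{pentagonLemma},
\[
\frac{d}{d\eps}\Big|_{\eps=0^+}\log\sys(X_\eps)
=4\Bigl(\frac1{3\varphi^3}-\frac1{4\varphi^3}\Bigr)=\frac1{3\varphi^3}=\frac{\sqrt5-2}{3}.\qedhere
\]
\end{proof}

\begin{remark}
A single fold would not be enough. If only $e_2\times P$ is folded, the Liouville average of the test function is $\frac1{30}\varphi^{-3}$, while its average along $\gamma_{1/2}$ is $\frac18\varphi^{-3}$. By Theorem~\ref{variationThm}, the systolic ratio then decreases. The gain in Theorem~\ref{pentagonThm} arises because all ten folds remove volume, while a systole is affected to first order by at most two of them.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{cutsProp}]
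Let $L\subset K$ be a convex body with $\ehzcap(L)=c_0$. Since $h_L\le h_K$, the loop $\gamma_0$ is a minimizer in \eqref{clarkeEq} for $L$. Its action is $c_0$, so some translate $\gamma_0+x$ is a systole of $L$. This translate lies in $K$, which gives $\langle x,\nu_F\rangle\le0$ for every facet $F$ used by $\gamma_0$. These normals positively span $\R^4$, so $x=0$.

Thus $L$ contains $\gamma_0$. For the same reason it contains the images of $\gamma_0$ under the symplectic symmetries of $K$. The loop $\gamma_0$ passes through $(v_0,v_0)$, $(v_4,v_0)$ and $(v_4,v_2)$, and the images of these three points under rotations and the swap are all $25$ vertices of $K$. Hence $L=K$.
\end{proof}

\begin{thebibliography}{ABHS18}

\bibitem[AAO14]{AAO}
S. Artstein-Avidan and Y. Ostrover.
\newblock Bounds for Minkowski billiard trajectories in convex bodies.
\newblock {\em Int. Math. Res. Not. IMRN}, (1):165--193, 2014.

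\bibitem[AB23]{AB}
A. Abbondandolo and G. Benedetti.
\newblock On the local systolic optimality of Zoll contact forms.
\newblock {\em Geom. Funct. Anal.}, 33(2):299--363, 2023.

\bibitem[ABE25]{ABE}
A. Abbondandolo, G. Benedetti, and O. Edtmair.
\newblock Symplectic capacities of domains close to the ball and Banach--Mazur geodesics in the space of contact forms.
\newblock {\em Duke Math. J.}, 174(8):1567--1646, 2025.

\bibitem[ABHS18]{ABHS}
A. Abbondandolo, B. Bramham, U.~L. Hryniewicz, and P.~A.~S. Salom\~ao.
\newblock Sharp systolic inequalities for Reeb flows on the three-sphere.
\newblock {\em Invent. Math.}, 211(2):687--778, 2018.

\bibitem[APB14]{APB}
J.~C. \'Alvarez Paiva and F. Balacheff.
\newblock Contact geometry and isosystolic inequalities.
\newblock {\em Geom. Funct. Anal.}, 24(2):648--669, 2014.

\bibitem[Bav97]{Bavard}
C. Bavard.
\newblock Systole et invariant d'Hermite.
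\newblock {\em J. Reine Angew. Math.}, 482:93--120, 1997.

\bibitem[BB09]{BB}
D. Bezdek and K. Bezdek.
\newblock Shortest billiard trajectories.
\newblock {\em Geom. Dedicata}, 141:197--206, 2009.

\bibitem[BMP26]{BMP}
A. Balitskiy, I. Mitrofanov, and A. Polyanskii.
\newblock Triangle covering problems and the Viterbo inequality in the plane.
\newblock {\em arXiv:2603.12495}, 2026.

\bibitem[Cla79]{Clarke}
F.~H. Clarke.
\newblock A classical variational principle for periodic Hamiltonian trajectories.
\newblock {\em Proc. Amer. Math. Soc.}, 76(1):186--188, 1979.

\bibitem[CT26]{CT}
J. Chaidez and S. Tanny.
\newblock The Pu inequality and the Viterbo conjecture with finite symmetry.
\newblock {\em arXiv:2610.31906}, 2026.

\bibitem[HK19]{HK19}
P. Haim-Kislev.
\newblock On the symplectic size of convex polytopes.
\newblock {\em Geom. Funct. Anal.}, 29(2):440--463, 2019.

\bibitem[HK25]{HK25}
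P. Haim-Kislev.
\newblock Dynamical extensions of Zoll to nonsmooth convex bodies.
\newblock {\em arXiv:2511.16644}, 2025.

\bibitem[HKO23]{HKOp}
P. Haim-Kislev and Y. Ostrover.
\newblock Remarks on symplectic capacities of $p$-products.
\newblock {\em Internat. J. Math.}, 34(4), 2023.

\bibitem[HKO24]{HKO}
P. Haim-Kislev and Y. Ostrover.
\newblock A counterexample to Viterbo's conjecture.
\newblock {\em arXiv:2405.16513}, 2024. Accepted in {\em Ann. of Math. (2)}.

\bibitem[Mat25]{Matijevic}
S. Matijevi\'c.
\newblock Systolic $S^1$-index and characterization of non-smooth Zoll convex bodies.
\newblock {\em arXiv:2501.13856}, 2025.

\bibitem[Phe01]{Phelps}
R.~R. Phelps.
\newblock {\em Lectures on Choquet's Theorem}.
\newblock Lecture Notes in Mathematics, 1757. Springer, second edition, 2001.

\bibitem[Sch14]{Schneider}
R. Schneider.
\newblock {\em Convex Bodies: the Brunn--Minkowski Theory}.
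\newblock Cambridge University Press, second edition, 2014.

\bibitem[Sio58]{Sion}
M. Sion.
\newblock On general minimax theorems.
\newblock {\em Pacific J. Math.}, 8:171--176, 1958.

\bibitem[Vit00]{Viterbo}
C. Viterbo.
\newblock Metric and isoperimetric problems in symplectic geometry.
\newblock {\em J. Amer. Math. Soc.}, 13(2):411--431, 2000.

\end{thebibliography}

\end{document}
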